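\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{\restriction}
\newcommand{\forces}{\Vdash}
\newcommand{\AD}{\mathsf{AD}}

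\title{Sealing for the uB-powerset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume that $\kappa$ is supercompact and that there is a proper class of Woodin cardinals. We prove that Sealing for the uB-powerset holds after collapsing $2^{2^\kappa}$ to be countable, which answers a question of M\"uller and Sargsyan. The same holds for the larger model constructed from all countable sequences of members of the uB-powerset. As a consequence we obtain their conjecture on the model $\B^\infty$.
\end{abstract}

\section{Introduction}

This paper is about generic absoluteness for sets of universally Baire sets. M\"uller and Sargsyan \cite{MS} isolated a canonical family $\A^\infty$ of such sets, the \emph{uB-powerset}, and asked whether Woodin's Sealing can be extended to $L(\A^\infty)$; see Definition \ref{def:sealingA}. Our main result, Theorem \ref{thm:main}, gives a positive answer. It applies to a larger model, and it needs a weaker hypothesis, than the ones in their question.

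All generic extensions are set generic. We write $\Gamma^\infty$ for the collection of universally Baire sets of reals, $\Gamma^W$ for this collection as computed in $W$, and $L(\Gamma^W)$ for $L(\Gamma^W,\R^W)$. If $A\in\Gamma^W$ and $W'$ is a generic extension of $W$, then $A^{W'}$ is the canonical extension of $A$ to $W'$.

\begin{definition}[Woodin]\label{def:sealing}
\emph{Sealing} holds if for all successive generic extensions $W\subseteq W'$ of $V$:
\begin{enumerate}
\item $L(\Gamma^W)\vDash\AD^+$ and $\wp(\R^W)\cap L(\Gamma^W)=\Gamma^W$;
\item there is an elementary embedding from $L(\Gamma^W)$ to $L(\Gamma^{W'})$ which sends each $A\in\Gamma^W$ to $A^{W'}$.
\end{enumerate}
\end{definition}

\begin{definition}[{\cite[Definition 1.15]{MS}}]\label{def:A}
Let $W$ be a $\Col(\omega,\Gamma^\infty)$-extension of $V$ and let $\Sigma=\{A^W:A\in\Gamma^\infty\}$. The \emph{uB-powerset} $\A^\infty$ is the set of all $X\subseteq\Gamma^\infty$ that are ordinal definable in $L(\Gamma^W)$ from parameters in $\Sigma\cup\{\Sigma\}$.\footnote{In \cite{MS}, $\Gamma^\infty$ is also allowed as a parameter. It is definable from $\Sigma$; see Lemma \ref{lem:anycollapse}.}
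\end{definition}

For $Y\subseteq\omega\times\Gamma^\infty$ put $Y_n=\{A:(n,A)\in Y\}$. We let
\[
\D^\infty=\{Y\subseteq\omega\times\Gamma^\infty: Y_n\in\A^\infty\text{ for all }n<\omega\}.
\]
Thus $L(\D^\infty)$ is the model constructed from all countable sequences of members of $\A^\infty$. We write $\A^W$ and $\D^W$ for the versions computed in $W$.

\begin{definition}[{\cite[Definition 1.17]{MS}}]\label{def:sealingA}
\emph{Sealing for the uB-powerset} holds if Sealing holds, $L(\A^\infty)\vDash\AD^+$, and for all successive generic extensions $W\subseteq W'$ of $V$ there is an elementary embedding $\pi:L(\A^W)\to L(\A^{W'})$ such that $\pi(A)=A^{W'}$ for all $A\in\Gamma^W$.\footnote{So $\pi$ extends a Sealing embedding. In \cite{MS} the Sealing embedding is specified by this same condition.}
\end{definition}

Woodin proved that if $\kappa$ is supercompact and there is a proper class of Woodin cardinals, then Sealing holds once $2^{2^\kappa}$ is made countable \cite[Theorem 3.4.17]{Larson}. Sargsyan and Trang \cite{ST21,ST24} obtained Sealing from much weaker consistency assumptions, and \cite{ST24} explains its role as a barrier for the core model induction. Past that barrier one has to deal with canonical subsets of $\Gamma^\infty$. The uB-powerset was introduced for this purpose, as a coarse version of the stack of mice over $\Gamma^\infty$. Determinacy models with rich structure above $\Theta$ are also studied in \cite{BLS,GS}, where they are built inside hod mice or inside larger determinacy models.

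The best previous result on $\A^\infty$ is \cite[Theorem 1.19]{MS}. It assumes a supercompact cardinal $\kappa$ and a proper class of inaccessible limits of Woodin cardinals. After collapsing $2^{2^\kappa}$, it gives the embedding $\pi$ for those $W'$ in which $(2^{2^\omega})^W$ is countable. Whether full Sealing for the uB-powerset holds in that model, or in any model at all, is \cite[Question 1.20]{MS} and \cite[Question 4.12]{MS2}. M\"uller and Sargsyan also name a Sealing theorem for $L(\wp_{\omega_1}(\A^\infty))$ as the next step of their program. The following theorem covers both problems.

\begin{theorem}\label{thm:main}
Suppose $\kappa$ is supercompact, there is a proper class of Woodin cardinals, and $g\subseteq\Col(\omega,2^{2^\kappa})$ is $V$-generic. Let $W\subseteq W'$ be successive generic extensions of $V[g]$. Then the following hold.
\begin{enumerate}
\item $\wp(\R^W)\cap L(\D^W)=\Gamma^W$ and $L(\D^W)\vDash\AD^+$.
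\item There is an elementary embedding $\pi:L(\D^W)\to L(\D^{W'})$, definable in $W'$, such that $\pi(\D^W)=\D^{W'}$, $\pi(\A^W)=\A^{W'}$, and $\pi(A)=A^{W'}$ for all $A\in\Gamma^W$.
\end{enumerate}
In particular, Sealing for the uB-powerset holds in $V[g]$.
\end{theorem}

The map $\pi$ restricts to the models $L(\A^W)$ and $L(\wp_{\omega_1}(\A^W))$, so both are sealed.

Let $\eta^\infty$ be the supremum of the ordinals onto which $\Gamma^\infty$ can be mapped by a function that is ordinal definable in $L(\Gamma^\infty)$, and let $\B^\infty=L((\eta^\infty)^\omega,\A^\infty)$. The next result proves \cite[Conjecture 1.26]{MS}.

\begin{corollary}\label{cor:B}
Under the hypothesis of Theorem \ref{thm:main}, every generic extension of $V[g]$ satisfies $\cf(\eta^\infty)=\omega$ and $\B^\infty=L(\A^\infty)$. Hence the Sealing Theorem holds for $\B^\infty$ in $V[g]$. That is, in every generic extension $\B^\infty$ is a model of $\AD^+$ whose sets of reals are universally Baire, and between successive extensions there are elementary embeddings of $\B^\infty$ sending these sets to their canonical extensions.
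\end{corollary}

\begin{remark}
The discussion preceding that conjecture in \cite{MS} also concerns the cofinality of the ordinal height of $\A^\infty$. We do not determine this cofinality, and Theorem \ref{thm:main} does not depend on it. See Question \ref{q:cof}.
\end{remark}

The proof rests on the argument that Sargsyan and Trang use for Partial Tower Sealing \cite[Section 5]{ST25}, which goes back to \cite{ST21}. One represents two pointclasses as derived models of two genericity iterations. If the iterations begin with the same model, then that model decides the theory of both. The representation of $\Gamma^\infty$ from a supercompact cardinal is due to M\"uller and Sargsyan \cite[Theorem 1.10]{MS}, and it builds on Woodin's proof and on Steel's method in \cite{Steel07}. We give a version adapted to our needs.

For third-order objects the argument meets an obstacle. A universally Baire set comes with trees, which tell both iterations what to do with it. A member $Y$ of $\A^W$ comes only with a definition from an ordinal in a collapse of $W$. So it is unclear what $\pi(Y)$ should be, and different iterations might move a term for $Y$ to different sets. The new step removes this obstacle. A diagonal argument produces a countable stage of the iteration after which \emph{every} continuation in $W$ interprets some term as $Y$. The agreement of all continuations is then expressed by the wellfoundedness of trees, so it persists to $W'$, where it defines $\pi(Y)$. Such stages are coarse analogues of the strongly $A$-iterable mice of \cite{SW} and of the condensing sets of \cite{LSA}.

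Section \ref{sec:prelim} collects background. Section \ref{sec:gamma} represents $\Gamma^\infty$ as a derived model, and Section \ref{sec:A} extends the representation to $\A^\infty$ and $\D^\infty$. Theorem \ref{thm:main} is proved in Section \ref{sec:sealing} and Corollary \ref{cor:B} in Section \ref{sec:B}. We end with questions in Section \ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kappa$ is supercompact and there is a proper class of Woodin cardinals. So $\kappa$ is a limit of Woodin cardinals. We code a sequence of fewer than $\kappa$ subsets of $V_\kappa$ by a single subset of $V_\kappa$ in the usual way.

\subsection{Universally Baire sets}

We use the following standard results; see \cite{Larson,Steel09} for the first two.
\begin{enumerate}[(I)]
\item (Martin--Solovay, Martin--Steel, Woodin) In every generic extension, a set of reals is universally Baire if and only if it is $\gamma$-homogeneously Suslin for all $\gamma$.
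\item (Woodin) Sealing holds in $V[g]$ for every $V$-generic $g\subseteq\Col(\omega,2^{2^\kappa})$.
\item In every generic extension, each set has a sharp. An inner model with a proper class of measurable cardinals computes the sharps of its members correctly.
\end{enumerate}

A \emph{pair on $\zeta$} is a pair $(T,S)$ of trees on $\zeta\times\mathrm{Ord}$. It is \emph{$\eta$-absolutely complementing} if $p[T]=\zeta^\omega\setminus p[S]$ in every generic extension by a poset of size at most $\eta$. We define \emph{${<}\eta$-absolutely complementing} likewise. The projections of such trees are disjoint in every outer model, by the absoluteness of wellfoundedness.

The letter $c$ always denotes a monotone, length preserving map $c:\omega^{<\omega}\to\zeta^{<\omega}$. For a real $y$ let $c(y)=\bigcup_n c(y\rest n)$, and let
\[
[T,c]=\{y\in\R: c(y)\in p[T]\}.
\]
The following standard lemma moves the trees for a universally Baire set into the ground model, at the cost of one countable parameter.

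\begin{lemma}\label{lem:ground}
Suppose $\omega\le\zeta\le\eta$ are cardinals, $H$ is $V$-generic for a poset of size at most $\zeta$, and $A\in\Gamma^{V[H]}$. Then there are an $\eta$-absolutely complementing pair $(T,S)\in V$ on $\zeta$ and a map $c\in V[H]$ such that $A=[T,c]$ in $V[H]$.
\end{lemma}

\begin{proof}
Let $\gamma=(2^\eta)^+$. By (I), $V[H]$ has a $\gamma$-complete homogeneity system $\langle\mu_s:s\in\omega^{<\omega}\rangle$ for $A$, whose measures concentrate on finite sequences of ordinals. By the L\'evy--Solovay theorem each $\mu_s$ is generated by a measure in $V$. All these measures lie in some set $Z\in V$ of $\gamma$-complete measures with $|Z|\le\zeta$. Index $Z$ by $\zeta$.

A $\Col(\omega,\eta)$-extension has fewer than $\gamma$ towers from $Z$. So we can choose, in $V$, sets $X_\mu\in\mu$ for $\mu\in Z$ with the following property. In such an extension, a tower $\langle\nu_n:n<\omega\rangle$ from $Z$ is wellfounded if and only if some $f$ satisfies $f\rest n\in X_{\nu_n}$ for all $n$.

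Let $T$ search for a tower together with such an $f$. Let $S$ be the Martin--Solovay tree, which searches for a tower together with a descending sequence of ordinals in its direct limit, enlarged to accept also the sequences that are not towers. These trees project to complements after forcing with $\Col(\omega,\eta)$, and hence after any forcing of size at most $\eta$. Let $c(s)$ list the indices of the measures $\mu_{s\rest i}$ for $i<|s|$.
\end{proof}

The size of the collapse in Definition \ref{def:A} does not matter.

\begin{lemma}\label{lem:anycollapse}
Suppose Sealing holds in $W$. Let $W_1$ be a $\Col(\omega,\mu)$-extension of $W$, where $\mu\ge|\Gamma^W|$, and let $\Sigma=\{A^{W_1}:A\in\Gamma^W\}$. Then $\A^W$ consists of the sets $\{B\cap W:B\in X\}$, where $X\subseteq\Sigma$ is ordinal definable in $L(\Gamma^{W_1})$ from parameters in $\Sigma\cup\{\Sigma\}$.
\end{lemma}

\begin{proof}
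We have $\R^W=\{x:\{x\}\in\Sigma\}$. So the bijection $B\mapsto B\cap W$ from $\Sigma$ to $\Gamma^W$ is definable from $\Sigma$. By homogeneity, all the sets described in the lemma belong to $W$. This settles the case $\mu=|\Gamma^W|$.

In general, $W_1$ is a generic extension of some $\Col(\omega,\Gamma^W)$-extension $W_0$ of $W$. A Sealing embedding from $L(\Gamma^{W_0})$ to $L(\Gamma^{W_1})$ fixes every subset of $\Gamma^W$ in $W$, since these are hereditarily countable in $W_0$. It sends the countable set $\{A^{W_0}:A\in\Gamma^W\}$ to its pointwise image $\Sigma$. Now apply elementarity.
\end{proof}

\subsection{The derived model at $\kappa$}\label{subsec:derived}

Fix a normal measure $U$ on $\kappa$. Let $\mathcal L$ be the language of set theory with a predicate for the ground model and a constant for $U$. Let $G\subseteq\Col(\omega,{<}\kappa)$ be $V$-generic. If $k\in V[G]$ is $V$-generic for a poset in $V_\kappa$, then $V[G]$ is a $\Col(\omega,{<}\kappa)$-extension of $V[k]$. So an $\mathcal L$-statement about members of $V[k]$ holds in $V[G]$ if and only if the empty condition forces it over $V[k]$. A set in $V[G]$ is \emph{symmetric} if it is $\mathcal L$-definable there from members of $V$ and reals.

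If $B$ is ${<}\kappa$-universally Baire in such a $V[k]$, let $B^*$ be its extension to $V[G]$. The collection of all these sets $B^*$ is $\Hom^*_G$, and the \emph{derived model} is $L(\Hom^*_G,\R^{V[G]})$.

A \emph{$\kappa$-pair} is a ${<}\kappa$-absolutely complementing pair of trees on $\zeta\times\kappa$, for some $\zeta<\kappa$. It is coded by a member of $V_{\kappa+1}$. Any ${<}\kappa$-absolutely complementing pair on some $\zeta<\kappa$ can be \emph{thinned} to a $\kappa$-pair. To do this, keep only the at most $\kappa$ many nodes that can lie on the leftmost branch for some point in an extension of size less than $\kappa$, and collapse the second coordinates.

\begin{lemma}\label{lem:hom}
\begin{enumerate}[(a)]
\item $\Hom^*_G$ is the set of all $[T,c]$, computed in $V[G]$, such that $(T,S)\in V$ is a $\kappa$-pair and $c\in V[G]$.
\item There is a parameter-free $\mathcal L$-definable operation $\Phi$, whose values are subsets of $\omega\times\Hom^*_G$, such that every symmetric $Y\subseteq\omega\times\Hom^*_G$ equals $\Phi(a,z)$ for some $a\in V_{\kappa+1}$ and some real $z\in V[G]$.
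\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each such $[T,c]$ is in $\Hom^*_G$, since $c$ lies in an intermediate extension of size less than $\kappa$. Conversely, let $B$ be ${<}\kappa$-universally Baire in $V[k]$. Since $\kappa$ is supercompact in $V[k]$, $B$ is universally Baire there. Apply Lemma \ref{lem:ground} with $\eta=\kappa$ and thin the resulting pair.

(b) We may assume that the real parameter $z$ in the definition of $Y$ codes a $V$-generic $k\subseteq\Col(\omega,\alpha)$, where $\alpha<\kappa$. Let $a$ be the set of all $(\beta,p,q,n,\dot B)\in V_\kappa$ such that $(p,q)\in\Col(\omega,\alpha)\times\Col(\omega,\beta)$ forces the following: $\dot B$ is ${<}\kappa$-universally Baire, and after further forcing with $\Col(\omega,{<}\kappa)$ the pair $(n,\dot B^*)$ satisfies the definition of $Y$.

Then $Y$ is the set of all $(n,(\dot B^{k\times k'})^*)$ such that $k'\in V[G]$ is $V[k]$-generic for some $\Col(\omega,\beta)$, and $(\beta,p,q,n,\dot B)\in a$ for some $(p,q)\in k\times k'$. Take this last description as the definition of $\Phi(a,z)$, ignoring tuples for which it is meaningless.
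\end{proof}

We next define a version of the uB-powerset inside $V[G]$, using only $U$. Let $V_U$ be the ultrapower of $V$ by $U$, and let $\kappa_U$ be the image of $\kappa$. Let $V_U[G][G']$ be a $\Col(\omega,{<}\kappa_U)$-extension of $V_U[G]$, and let $D$ be the associated derived model of $V_U$ at $\kappa_U$. In $V_U[G][G']$, let
\[
\Sigma_G=\{[T,c]: (T,S)\text{ is a $\kappa_U$-pair of $V_U$ on some $\zeta<\kappa$, and }c\in V_U[G]\}.
\]
This is a countable subset of $D$ whose join is in $D$, so $\Sigma_G\in D$.

\begin{definition}\label{def:AG}
$\A_G$ is the collection of all sets $\{B\cap V[G]:B\in X\}$, where $X\subseteq\Sigma_G$ is ordinal definable in $D$ from parameters in $\Sigma_G\cup\{\Sigma_G\}$. $\D_G$ is the set of all $Y\subseteq\omega\times\Hom^*_G$ in $V[G]$ such that $Y_n\in\A_G$ for all $n$.
\end{definition}

The class $V_U[G]$ is $\mathcal L$-definable in $V[G]$ without reference to $G$, because it contains every subset of $V_\kappa$ that lies in $V[G]$. By the homogeneity of the second collapse, $\A_G$ and $\D_G$ are therefore $\mathcal L$-definable in $V[G]$ without parameters, and each member of $\A_G$ is a symmetric subset of $\Hom^*_G$. We write $\dot\D$ for the definition of $\D_G$.

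The members of $\D_G$ are symmetric too. Indeed, if $Y\in\D_G$, then $\{0\}\times Y_n=\Phi(a_n,z_n)$ for suitable $a_n,z_n$. By the chain condition, the sets $a_n$ all lie in a member of $V$ of size less than $\kappa$. So $\langle(a_n,z_n):n<\omega\rangle$ is definable from a member of $V$ and a real.

\subsection{Genericity iterations}

\begin{lemma}[Neeman, Martin--Steel]\label{lem:neeman}
Suppose $V_\theta$ satisfies a large fragment of $\mathsf{ZFC}$ and $H$ is $V$-generic for $\mathbb P\in V_\theta$. Work in $V[H]$. Let $P$ be countable and transitive, and let $\rho:P\to V_\theta$ be elementary. Suppose $\delta$ is Woodin in $P$, $\alpha<\delta$, $\rho(\alpha)>|\mathbb P|$, and $x$ is a real. Then there are a countable transitive $Q$ and elementary maps $i:P\to Q$ and $\rho':Q\to V_\theta$ such that:
\begin{enumerate}[(a)]
\item $\rho'\circ i=\rho$;
\item $i(\alpha)=\alpha$, and $i$ is the identity on $V_\alpha^P=V_\alpha^Q$;
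\item $x\in Q[k]$ for some $Q$-generic $k\subseteq\Col(\omega,i(\delta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Neeman's theorem \cite[Section 7]{Neeman}, there is an iteration tree $\mathcal T$ on $P$ of length $\omega$, with critical points above $\alpha$, such that (c) holds for the model at the end of each cofinal wellfounded branch. By the Martin--Steel theorem (\cite{MartinSteel}; see also \cite[Section 2]{Neeman}), a tree of length $\omega$ on a countable elementary submodel of a rank initial segment of the universe has a cofinal branch that can be realized back into that segment.

To apply the latter in $V[H]$, choose an elementary map from a countable transitive $P_1[\bar H]$ into $V_\theta[H]$ whose range contains $\mathbb P$, $H$ and the range of $\rho$. Copy $\mathcal T$ to $P_1$. The critical points of the copy lie above the size of the poset, so the copy is also a tree on $P_1[\bar H]$. Choose a realizable branch for it, and compose the realization with the copy map.
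\end{proof}

\section{Derived model representation of $\Gamma^\infty$}\label{sec:gamma}

Let $g$ be as in Theorem \ref{thm:main}. Fix a cardinal $\lambda=|V_\lambda|>\kappa$ such that, after any forcing in $V_\lambda$, every ${<}\lambda$-universally Baire set is universally Baire. There are arbitrarily large such $\lambda$. A model $W$ is \emph{admissible} if $W=V[H]$, where $H$ is $V$-generic for a poset in $V_\lambda$ and $g\in W$. It suffices to prove Theorem \ref{thm:main} for admissible $W$ and $W'$.

Fix an ultrapower embedding $j:V\to M$ with critical point $\kappa$ such that ${}^\lambda M\subseteq M$ and $\kappa^*=j(\kappa)>\lambda$. If $W=V[H]$ is admissible, then $M[H]$ is closed under $\lambda$-sequences in $W$.

A \emph{$W$-index} is a triple $t=(T,S,c)$, where $(T,S)$ is a $\kappa^*$-pair of $M$ and $c\in W$. Let $A^W_t$ be $[T,c]$ as computed in $W$. Extensions of $W$ of size less than $\lambda$ have the same reals as the corresponding extensions of $M[H]$. So $A_t^W$ is ${<}\lambda$-universally Baire, and hence $A_t^W\in\Gamma^W$. Its canonical extension to an admissible $W'\supseteq W$ is $A_t^{W'}$.

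\subsection{Stages}

Fix an admissible $W=V[H]$. Let $\F$ be the set of all functions from $(V_{\kappa+1})^{<\omega}$ to $V_{\kappa+1}$ in $V$. It has size $2^{2^\kappa}$, so it is countable in $W$.

\begin{definition}\label{def:stage}
A \emph{$W$-stage} is a set $\sigma\subseteq V^M_{\kappa^*+1}$ which is countable in $W$, has $\lambda$ as a member, and is closed under $j(f)$ for all $f\in\F$. We write $\tau\le\sigma$ if $\sigma\subseteq\tau$ and $\tau\cap V^M_\alpha=\sigma\cap V^M_\alpha$ for all $\alpha\in\sigma\cap\kappa^*$.
\end{definition}

A $W$-stage is also a $W'$-stage for every admissible $W'\supseteq W$. The union of a descending $\omega$-sequence of $W$-stages that lies in $W$ is a $W$-stage below each of them. For a stage $\sigma$, let
\[
\Hull(\sigma)=\{j(f)(\vec a): f\in V,\ \mathrm{dom}(f)=(V_{\kappa+1})^{<\omega},\ \vec a\in\sigma^{<\omega}\}.
\]
Then $j[V]\subseteq\Hull(\sigma)\prec M$ and $\Hull(\sigma)\cap V^M_{\kappa^*+1}=\sigma$. Let $\pi_\sigma:N_\sigma\to M$ be the inverse of the transitive collapse of $\Hull(\sigma)$, and let $\kappa_\sigma=\pi_\sigma^{-1}(\kappa^*)$. The model $N_\sigma$ is a proper class, but $V^{N_\sigma}_{\kappa_\sigma+1}$ is the collapse of $\sigma$ and so is countable in $W$. In extensions of $N_\sigma$, the constant for $U$ denotes $\pi_\sigma^{-1}(j(U))$.

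If $\tau\le\sigma$, then $N_\sigma$ and $N_\tau$ have the same sets of rank less than $\kappa_\sigma$. The elementary map $\pi_\tau^{-1}\circ\pi_\sigma$ is the identity on these sets.

A \emph{name} is a pair $\nu=(a,z)$, where $a\in V^M_{\kappa^*+1}$ and $z$ is a real of $W$. Let $\vec p$ be a finite list of names, $W$-indices and reals of $W$. We say that $\sigma$ \emph{contains} $\vec p$ if the following hold.
\begin{enumerate}[(i)]
\item The first components $a$ of the names, the pairs $(T,S)$ of the indices, and all values of the maps $c$ belong to $\sigma$.
\item There is $k\in W$, generic over $N_\sigma$ for a poset of rank less than $\kappa_\sigma$, such that $N_\sigma[k]$ contains the listed reals, the second components $z$ of the names, and the maps $\bar c=\pi_\sigma^{-1}\circ c$.
\end{enumerate}
In a $\Col(\omega,{<}\kappa_\sigma)$-extension of $N_\sigma[k]$, the name $(a,z)$ denotes $\Phi(\pi_\sigma^{-1}(a),z)$, the index $(T,S,c)$ denotes $[\pi_\sigma^{-1}(T),\bar c]$, and a real denotes itself. For an $\mathcal L$-formula $\psi$ we write
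\[
\sigma\forces\psi(\vec p)
\]
if, for some $k$ as in (ii), the empty condition forces over $N_\sigma[k]$ that $\psi$ holds of these objects. By homogeneity, $\sigma$ forces at least one of $\psi(\vec p)$ and $\neg\psi(\vec p)$. By Lemma \ref{lem:rep} below, it forces only one.

If $\tau\le\sigma$, then $\pi_\tau^{-1}\circ\pi_\sigma$ lifts to a map from $N_\sigma[k]$ to $N_\tau[k]$, and the maps $\bar c$ are the same for $\tau$ as for $\sigma$. So $\tau$ contains $\vec p$ and forces whatever $\sigma$ forces about $\vec p$.

\begin{lemma}\label{lem:extend}
Let $\sigma$, $\sigma_0$ and $\sigma_1$ be $W$-stages.
\begin{enumerate}[(a)]
\item There is a $W$-stage $\tau\le\sigma$ such that $N_\tau$ is the ultrapower of $N_\sigma$ by $\pi_\sigma^{-1}(j(U))$, and $\pi_\tau^{-1}\circ\pi_\sigma$ is the ultrapower map.
\item For every real $x\in W$, some $W$-stage $\tau\le\sigma$ contains $x$. Hence if $\vec p$ satisfies \textup{(i)} for $\sigma$, then some $W$-stage $\tau\le\sigma$ contains $\vec p$.
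\item For every $A\in\Gamma^W$, there are a single $W$-index $t$ with $A_t^W=A$ and $W$-stages $\tau_0\le\sigma_0$ and $\tau_1\le\sigma_1$ which both contain $t$.
\item There are a $W$-stage $\tau\le\sigma$ and a sequence $\langle b_\xi:\xi<\zeta\rangle\in\tau$, with $\zeta<\kappa^*$, such that $\sigma\subseteq\{b_\xi:\xi\in\zeta\cap\tau\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two general observations. Let $E\subseteq V$ be countable in $W$. Let $\theta=j(\theta_0)$, where $\theta_0$ has large cofinality and $V_{\theta_0}$ reflects enough of $V$. Taking a Skolem hull, we find a countable $X\prec V^M_\theta$ in $W$ such that
\[
\sigma\cup j[E\cup\F]\subseteq X\subseteq\Hull(\sigma).
\]
Then $X\in M[H]$ and $X\cap V^M_{\kappa^*+1}=\sigma$. If $X\subseteq X'\prec V_\theta^M$ and $X'$ is countable in $W$, then $X'\cap V^M_{\kappa^*+1}$ is a $W$-stage.

Next, suppose $\U\in X$ is a $\kappa^*$-complete ultrafilter of $M$. The set $X\cap\U$ is covered by a subset of $\U$ in $M$ of size less than $\kappa^*$. So $\bigcap(X\cap\U)$ includes a member of $\U$. For $b$ in this intersection let
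\[
X[b]=\{F(b):F\in X\text{ is a function on }\textstyle\bigcup\U\}.
\]
Then $X\cup\{b\}\subseteq X[b]\prec V_\theta^M$. If $\alpha\in X\cap\kappa^*$, then every function in $X$ with values in $V_\alpha^M$ is constant on a set in $X\cap\U$. Therefore $X[b]\cap V^M_{\kappa^*+1}\le\sigma$.

(a) Take $\U=j(U)$ and $\alpha\in\bigcap(\sigma\cap\U)$, and let $\tau=X[\alpha]\cap V^M_{\kappa^*+1}$. Then $\Hull(\tau)=\{F(\alpha):F\in\Hull(\sigma)\}$, which is isomorphic to the stated ultrapower. Note that $\alpha\ge\sup(\sigma\cap\kappa^*)>\lambda$.

(b) Let $\sigma'\le\sigma$ and $\alpha\in\sigma'$ be as in the proof of (a). Choose $\delta\in\sigma'$ which is Woodin in $M$, with $\alpha<\delta<\kappa^*$. Form $X$ for $\sigma'$, and let $\rho:P\to V_\theta^M$ be the inverse of its collapse. Apply Lemma \ref{lem:neeman} in $M[H]$, with the preimages of $\alpha$ and $\delta$, to obtain $\rho':Q\to V_\theta^M$. Put $\tau=\mathrm{ran}(\rho')\cap V^M_{\kappa^*+1}$. Then $\tau\cap V^M_\alpha=\sigma'\cap V^M_\alpha$, so $\tau\le\sigma$. The models $N_\tau$ and $Q$ agree up to rank $\kappa_\tau+1$, so $\tau$ contains $x$. For the last sentence of (b), code all the objects in (ii) by one real.

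(c) By Lemma \ref{lem:ground}, $A=[T,c]$ for some $\zeta$-absolutely complementing pair $(T,S)\in V$ on a cardinal $\zeta\ge\kappa$. For $b\in\wp_\kappa(\zeta)$, pull $T$ and $S$ back along the increasing enumeration of $b$, and thin the result to a $\kappa$-pair $F(b)$. Let $\U_0\in V$ be a $\kappa$-complete fine ultrafilter on $\wp_\kappa(\zeta)$. Let $E$ consist of $F$, $\U_0$ and the ordinals that occur in values of $c$. Form $X_0$ for $\sigma_0$ and $X_1$ for $\sigma_1$, and choose
\[
b\in\bigcap\big((X_0\cup X_1)\cap j(\U_0)\big).
\]
By fineness, $j(\xi)\in b$ for every ordinal $\xi$ occurring in a value of $c$. Let $e$ be the increasing enumeration of $b$. Let $(T^*,S^*)=j(F)(b)$, and let $c^*=e^{-1}\circ j\circ c$, applied coordinatewise. Then $t=(T^*,S^*,c^*)$ is a $W$-index. It satisfies (i) for both stages $X_i[b]\cap V^M_{\kappa^*+1}$, so (b) supplies $\tau_0$ and $\tau_1$.

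It remains to see that $A^W_t=A$. If $y\in A$, then $c(y)\in p[T]$, and so $e\circ c^*(y)=j\circ c(y)\in p[j(T)]$. Hence $e\circ c^*(y)\notin p[j(S)]$, and so $c^*(y)\notin p[S^*]$. Since $c^*(y)\in M[H]$, it follows that $c^*(y)\in p[T^*]$. The case $y\notin A$ is symmetric.

(d) Let $\U_0\in V$ be a $\kappa$-complete fine ultrafilter on $\wp_\kappa(V_{\kappa+1})$. Form $X$ with $E=\{\U_0\}$, and choose $b\in\bigcap(X\cap j(\U_0))$. Then $\sigma\subseteq b$. Let $\tau=X[b]\cap V^M_{\kappa^*+1}$, and take an enumeration of $b$ in $X[b]$ of length less than $\kappa^*$.
\end{proof}

\subsection{Chains}

For each admissible $W$, let $W^+$ be a generic extension of $W$ by $\Col(\omega,\wp(\Gamma^W))$. It is admissible.

\begin{definition}\label{def:chain}
A \emph{$W$-chain} is a descending sequence $K=\langle\sigma_n:n<\omega\rangle\in W^+$ of $W$-stages such that:
\begin{enumerate}
\item every real of $W$ is contained in some $\sigma_n$;
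\item every $A\in\Gamma^W$ is $A_t^W$ for some index $t$ contained in some $\sigma_n$.
\end{enumerate}
We say that $K$ \emph{passes through} $\sigma$ if $\sigma_n\le\sigma$ for some $n$.
\end{definition}

By Lemma \ref{lem:extend}, there is a $W$-chain through every $W$-stage. While building it, we may also meet countably many further requirements, provided each can be met below any given stage. The union $\sigma_K$ of a $W$-chain $K$ is a $W^+$-stage below every $\sigma_n$. We write $N_K$, $\pi_K$ and $\kappa_K$ for the objects attached to it.

\begin{lemma}\label{lem:rep}
Let $K$ be a $W$-chain. There is an $N_K$-generic $G\subseteq\Col(\omega,{<}\kappa_K)$ in $W^+$ such that $\R^{N_K[G]}=\R^W$. For every such $G$ the following hold.
\begin{enumerate}[(a)]
\item Suppose $(\bar T,\bar S)$ is a $\kappa_K$-pair of $N_K$ and $\bar c\in N_K[G]$. Then $t=(\pi_K(\bar T),\pi_K(\bar S),\pi_K\circ\bar c)$ is a $W$-index, and $[\bar T,\bar c]^{N_K[G]}=A_t^W$.
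\item $\Hom^*_G=\Gamma^W$.
\item Suppose $K$ passes through $\sigma$ and $\sigma$ contains $\vec p$. Then $\sigma\forces\psi(\vec p)$ if and only if $\psi$ holds in $N_K[G]$ of the objects denoted by $\vec p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every rank initial segment of $N_K$ below $\kappa_K$ is a rank initial segment of some $N_{\sigma_n}$, so it is countable in $W$. Every real of $W$ lies in $N_K[k]$ for some $k\in W$ that is generic for a poset of rank less than $\kappa_K$. All reals of such a model $N_K[k]$ belong to $W$. In $W^+$, both $\R^W$ and $V^{N_K}_{\kappa_K+1}$ are countable. Under these conditions the usual characterization of the reals of a symmetric collapse gives $G$; see \cite[Section 3.1]{Larson}.

(a) Let $(\bar T,\bar S)$ be a pair on $\bar\zeta<\kappa_K$. The map $\bar c$ is hereditarily countable in $N_K[G]$, so $\bar c\in W$. Also $\pi_K\rest\bar\zeta=\pi_{\sigma_n}\rest\bar\zeta\in W$ for large $n$. So $t=(T,S,c)$ is a $W$-index. Applying $\pi_K$ to branches shows that $[\bar T,\bar c]\subseteq[T,c]$ and $[\bar S,\bar c]\subseteq[S,c]$. The two left sides cover $\R^W$, and the two right sides are disjoint. This gives (a).

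(b) By Lemma \ref{lem:hom}(a) in $N_K$ and part (a), $\Hom^*_G\subseteq\Gamma^W$. The reverse inclusion follows from (a) and clause 2 of Definition \ref{def:chain}.

(c) Let $k\in W$ witness that $\sigma$ contains $\vec p$. It is hereditarily countable in $W$, so $k\in N_K[G]$. The map $\pi_K^{-1}\circ\pi_\sigma$ lifts to an elementary map from $N_\sigma[k]$ to $N_K[k]$, and $N_K[G]$ is a $\Col(\omega,{<}\kappa_K)$-extension of $N_K[k]$. So $\psi$ is forced over $N_\sigma[k]$ if and only if it holds in $N_K[G]$. This is true for every choice of $k$.
\end{proof}

From now on, $G$ denotes a generic attached to $K$ in this way. If some stage of $K$ contains the name $\nu$, we let $\nu^K\subseteq\omega\times\Gamma^W$ be the set it denotes in $N_K[G]$. By (c), $\nu^K$ does not depend on $G$. By Lemma \ref{lem:hom}(b), every symmetric subset of $\omega\times\Gamma^W$ in $N_K[G]$ has the form $\nu^K$.

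\section{Derived model representation of the uB-powerset}\label{sec:A}

We keep the notation of Section \ref{sec:gamma}. The first lemma shows that every chain computes $\A^W$ correctly. Its proof continues the chain to one that represents $\Gamma^{W^+}$.

\begin{lemma}\label{lem:Acorrect}
For every $W$-chain $K$, the set $\A_G$ computed in $N_K[G]$ is $\A^W$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:extend}(a) in $W^+$ to the $W^+$-stage $\sigma_K$. We get $\tau\le\sigma_K$ such that $N_\tau$ is the ultrapower of $N_K$ that appears in Definition \ref{def:AG}. So $\A_G$ is defined over $N_\tau[G]$, by forcing with $\Col(\omega,{<}\kappa_\tau)$.

Let $K_1$ be a $W^+$-chain through $\tau$, with generic $G_1$. The natural embedding from $N_\tau$ to $N_{K_1}$ lifts to one from $N_\tau[G]$ to $N_{K_1}[G]$, which fixes every set of rank less than $\kappa_\tau$. In particular it fixes $\A_G$. Moreover $G\in N_{K_1}[G_1]$, since $G$ is hereditarily countable in $W^+$. So we may compute $\A_G$ by evaluating its definition in $N_{K_1}[G_1]$.

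By Lemma \ref{lem:rep}(b), the derived model there is $L(\Gamma^{W^+})$. The set playing the role of $\Sigma_G$ is
\[
\Sigma=\{[\bar T,\bar c]:(\bar T,\bar S)\text{ is a $\kappa_{K_1}$-pair of $N_{K_1}$ on some $\bar\zeta<\kappa_K$, and }\bar c\in W\}.
\]
Here we used that $N_{K_1}[G]$ and $W$ have the same reals. By Lemma \ref{lem:rep}(a) for $K_1$, each member of $\Sigma$ equals $A_t^{W^+}$ for the corresponding index $t$. This $t$ is a $W$-index, because $\pi_{K_1}\rest\bar\zeta=\pi_K\rest\bar\zeta\in W$. Conversely, every index contained in a stage of $K$ arises in this way. Hence $\Sigma=\{A^{W^+}:A\in\Gamma^W\}$, and Lemma \ref{lem:anycollapse} gives $\A_G=\A^W$.
\end{proof}

So each member of $\A^W$ has a name in each chain. A priori, that name may denote a different set in another chain with a long initial segment in common. We now show that names can be chosen for which this does not happen.

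\begin{definition}\label{def:fix}
Let $\sigma$ be a $W$-stage containing the name $\nu$. Let $n<\omega$, and let $X\in W$ be a subset of $\Gamma^W$. We say that $\sigma$ \emph{fixes $\nu_n$ as $X$ in $W$} if for every $W$-index $t$ and every $W$-stage $\tau\le\sigma$ containing $(\nu,t)$,
\[
\tau\forces(n,t)\in\nu\quad\Longleftrightarrow\quad A_t^W\in X.
\]
We say that $\sigma$ \emph{fixes $\nu$ as $Y$ in $W$} if it fixes $\nu_n$ as $Y_n$ for all $n$.
\end{definition}

Lemma \ref{lem:rep} gives the following two facts.
\begin{enumerate}[(F1)]
\item If $\sigma$ fixes $\nu_n$ as $X$, then so does every $W$-stage $\tau\le\sigma$. Moreover $(\nu^K)_n=X$ for every $W$-chain $K$ through $\sigma$.
\item If $\sigma$ contains $\nu$ but does not fix $\nu_n$ as $X$, then there is a $W$-stage $\tau\le\sigma$ such that $(\nu^K)_n\ne X$ for every $W$-chain $K$ through $\tau$.
\end{enumerate}

\begin{lemma}\label{lem:stable}
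Let $\sigma$ be a $W$-stage.
\begin{enumerate}[(a)]
\item For every $Y\in\D^W$, some $W$-stage $\tau\le\sigma$ fixes some name as $Y$.
\item If $\sigma\forces\nu\in\dot\D$, then some $W$-stage $\tau\le\sigma$ fixes $\nu$ as a member of $\D^W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove a general claim.

\begin{claim}\label{claim:diag}
Let $\sigma'$ be a $W$-stage, and let $Y\in W$ be a subset of $\omega\times\Gamma^W$. Suppose that $Y$ is a symmetric set of $N_K[G]$ for every $W$-chain $K$ through $\sigma'$. Then some $W$-stage $\tau\le\sigma'$ fixes some name as $Y$.
\end{claim}

\begin{proof}
Suppose not, and build a $W$-chain $K$ through $\sigma'$ in $W^+$. Each stage is countable and $\R^W$ is countable in $W^+$, so each stage contains only countably many names. By bookkeeping, we can attend at some later step to every name $\nu$ that is contained in a stage of the chain. The stage reached at that step does not fix $\nu$ as $Y$. So (F2) lets us extend it so as to guarantee $\nu^K\ne Y$.

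In the end $Y$ is not of the form $\nu^K$. So $Y$ is not symmetric in $N_K[G]$, a contradiction.
\end{proof}

(a) By Lemma \ref{lem:Acorrect}, each set $\{0\}\times Y_n$ is symmetric in $N_K[G]$ for every $W$-chain $K$. Working in $W$, apply the claim $\omega$ times. This gives a descending sequence of stages below $\sigma$ and names $(a_n,z_n)$ such that the $n$th stage fixes $(a_n,z_n)$ as $\{0\}\times Y_n$. Let $\sigma'$ be the union of these stages.

By Lemma \ref{lem:extend}(d), there are $\sigma''\le\sigma'$, a sequence $\vec b=\langle b_\xi:\xi<\zeta\rangle\in\sigma''$, and ordinals $\xi_n\in\zeta\cap\sigma''$ with $a_n=b_{\xi_n}$. Let $K$ be any $W$-chain through $\sigma''$. The sequence
\[
\langle(\pi_K^{-1}(\xi_n),z_n):n<\omega\rangle=\langle(\pi_{\sigma''}^{-1}(\xi_n),z_n):n<\omega\rangle
\]
is coded by a real of $W$, and so by a real of $N_K[G]$. From this real and $\pi_K^{-1}(\vec b)$, the model $N_K[G]$ defines the sequence of sets $\Phi(\pi_K^{-1}(a_n),z_n)$. By (F1) these are the sets $\{0\}\times Y_n$. So $Y$ is symmetric in $N_K[G]$. Now apply the claim to $Y$ and $\sigma''$.

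(b) Fix $n$ and a $W$-stage $\sigma'\le\sigma$. We show that some $W$-stage below $\sigma'$ fixes $\nu_n$ as a member of $\A^W$. Suppose not. The set $\A^W$ is countable in $W^+$, so (F2) lets us build a $W$-chain $K$ through $\sigma'$ with $(\nu^K)_n\ne X$ for all $X\in\A^W$. But $\nu^K\in\D_G$ by Lemma \ref{lem:rep}(c). So $(\nu^K)_n\in\A_G=\A^W$, a contradiction.

Working in $W$, do this for $n=0,1,\dots$ in turn, and let $\tau$ be the union of the resulting stages. The sequence of the fixed sections belongs to $W$, so it determines a member of $\D^W$.
\end{proof}

Call a $W$-chain $K$ \emph{exact} if the set $\D_G$ computed in $N_K[G]$ is $\D^W$.

\begin{lemma}\label{lem:exact}
There is an exact $W$-chain through every $W$-stage.
\end{lemma}

\begin{proof}
The set $\D^W$ is countable in $W^+$. While building $K$, use Lemma \ref{lem:stable}(a) to fix a name as $Y$, for each $Y\in\D^W$. Use Lemma \ref{lem:stable}(b) to fix, as a member of $\D^W$, each name that some stage of the chain forces to be in $\dot\D$.

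The first requirement puts each $Y\in\D^W$ into $N_K[G]$, and hence into $\D_G$ by Lemma \ref{lem:Acorrect}. Conversely, every member of $\D_G$ is symmetric. So it is $\nu^K$ for a name $\nu$ that some stage of $K$ forces to be in $\dot\D$, and the second requirement puts it into $\D^W$.
\end{proof}

\section{Sealing for the uB-powerset}\label{sec:sealing}

We first show that the search for a stage forcing a given statement is carried out by a single tree in $W$, in all admissible extensions at once.

\begin{lemma}\label{lem:trees}
Let $\sigma$ be a $W$-stage containing the name $\nu$, let $\psi$ be an $\mathcal L$-formula, and let $(T,S)$ be a $\kappa^*$-pair of $M$. There is a tree $R\in W$ such that in every admissible $W'\supseteq W$,
\[
p[R]=\{c:\text{some $W'$-stage }\tau\le\sigma\text{ contains }(\nu,(T,S,c))\text{ and forces }\psi(\nu,(T,S,c))\}.
\]
The same holds with a real $y$ in place of $c$ and of the index $(T,S,c)$.
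\end{lemma}

\begin{proof}
We treat indices, identifying $c$ with the list of its values; the case of reals is the same. Let $\nu=(a,z)$. Translate the definitions from $N_\tau$ to $M$ by $\pi_\tau$. Then $c$ belongs to the displayed set if and only if there are a countable $\tau\subseteq V^M_{\kappa^*+1}$, a poset $\mathbb Q\in\tau\cap V^M_{\kappa^*}$, $\mathbb Q$-names $\dot z,\dot c\in\tau$, and a filter $k$ on $\mathbb Q\cap\tau$ with the following properties.
\begin{enumerate}
\item $\sigma\cup\{(T,S)\}\subseteq\tau$, and $\tau$ is closed under $j(f)$ for all $f\in\F$.
\item Every member of $\tau$ of rank less than $\sup(\sigma\cap\kappa^*)$ belongs to $\sigma$.
\item $k$ meets every dense subset of $\mathbb Q$ that belongs to $\tau$.
\item For all $m<\omega$ and $s\in\omega^{<\omega}$, some $q\in k$ forces over $M$ that $\dot z(m)=z(m)$ and $\dot c(s)=c(s)$.
\item Some $q\in k$ forces over $M$ that $\Col(\omega,{<}\kappa^*)$ forces $\psi(\Phi(a,\dot z),[T,\dot c])$.
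\end{enumerate}
Fix enumerations of $\sigma$ and $\F$ in $W$. Given enumerations of $\tau$ and $k$, the clauses above amount to countably many requirements. Each asks for finitely many witnesses in $\tau$, related to finitely many given objects by a relation that lies in $W$.

Let $R$ be the tree whose branches list the values of $c$, the objects $\mathbb Q$, $\dot z$, $\dot c$, enumerations of $\tau$ and $k$, and witnesses for all the requirements. Then $R\in W$, and its projection is as stated in each $W'$.
\end{proof}

\begin{lemma}\label{lem:persist}
Suppose that in $W$, $\sigma_0$ fixes $\nu^0$ as $Y$ and $\sigma_1$ fixes $\nu^1$ as the same set $Y$. Let $W'\supseteq W$ be admissible. Then there is $Y'\in W'$ such that in $W'$, $\sigma_0$ fixes $\nu^0$ as $Y'$ and $\sigma_1$ fixes $\nu^1$ as $Y'$.
\end{lemma}

\begin{proof}
Work in $W'$. Let $n<\omega$ and $A\in\Gamma^{W'}$. A \emph{verdict} on $(n,A)$ consists of some $i\in\{0,1\}$, a $W'$-index $t$ with $A_t^{W'}=A$, and a $W'$-stage $\tau\le\sigma_i$ containing $(\nu^i,t)$. The verdict is \emph{positive} if $\tau\forces(n,t)\in\nu^i$, and \emph{negative} otherwise. By Lemma \ref{lem:extend}, verdicts exist for both values of $i$. It is enough to show that no $(n,A)$ has both a positive and a negative verdict, for then we can let $Y'$ be the set of pairs with a positive verdict.

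Suppose $(i_0,t_0,\tau_0)$ is a positive verdict and $(i_1,t_1,\tau_1)$ is a negative verdict on $(n,A)$. By parts (b) and (c) of Lemma \ref{lem:extend} in $W'$, there is one index $t=(T,S,c)$ for $A$, together with stages $\tau_e'\le\tau_e$ containing $(\nu^{i_e},t_e,t)$ for $e=0,1$. In a $W'$-chain through $\tau'_e$, the indices $t_e$ and $t$ denote the same set. So Lemma \ref{lem:rep}(c) gives
\[
\tau_0'\forces(n,t)\in\nu^{i_0}\qquad\text{and}\qquad\tau_1'\forces(n,t)\notin\nu^{i_1}.
\]

The pair $(T,S)$ belongs to $M$, and hence to $W$. Let $R_0,R_1\in W$ be the trees given by Lemma \ref{lem:trees} for these two statements, below $\sigma_{i_0}$ and $\sigma_{i_1}$ respectively. Then $c\in p[R_0]\cap p[R_1]$ in $W'$. By the absoluteness of wellfoundedness, there is some $c'\in p[R_0]\cap p[R_1]$ in $W$.

So for the $W$-index $t'=(T,S,c')$, one $W$-stage below $\sigma_{i_0}$ forces $(n,t')\in\nu^{i_0}$, and another below $\sigma_{i_1}$ forces $(n,t')\notin\nu^{i_1}$. Both names are fixed as $Y$ in $W$. Hence $(n,A_{t'}^W)$ both belongs and does not belong to $Y$, a contradiction.
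\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\lambda$ so that $W$ and $W'$ are admissible. For $Y\in\D^W$, use Lemma \ref{lem:stable}(a) to find a $W$-stage $\sigma$ that fixes some name $\nu$ as $Y$ in $W$. Let $Y'$ be the set that $\sigma$ fixes $\nu$ as in $W'$. By Lemma \ref{lem:persist}, $Y'$ exists and does not depend on the choice of $(\sigma,\nu)$. The map $Y\mapsto Y'$ is definable in $W'$.

\medskip
\noindent\emph{Two chains with a common first stage.} Let $Y^1,\dots,Y^m\in\D^W$ and $A\in\Gamma^W$. By Lemmas \ref{lem:extend} and \ref{lem:stable}, there is one $W$-stage $\sigma$ which fixes names $\nu^1,\dots,\nu^m$ as $Y^1,\dots,Y^m$, and which contains these names together with an index $t$ for $A$. By Lemma \ref{lem:exact}, there are an exact $W$-chain $K$ through $\sigma$ and an exact $W'$-chain $K'$ through $\sigma$. Let $G$ and $G'$ be their generics.

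In $N_K[G]$, the definition $\dot\D$, the names $\nu^i$ and the index $t$ denote $\D^W$, $Y^i$ and $A$. In $N_{K'}[G']$ they denote $\D^{W'}$, $(Y^i)'$ and $A^{W'}$. A witness in $W$ to $\sigma\forces\psi$ is also a witness in $W'$. So two applications of Lemma \ref{lem:rep}(c) give, for every $\mathcal L$-formula $\psi$,
\begin{align*}
N_K[G]\vDash\psi(Y^1,\dots,Y^m,A)&\iff\sigma\forces\psi(\nu^1,\dots,\nu^m,t)\\
&\iff N_{K'}[G']\vDash\psi((Y^1)',\dots,(Y^m)',A^{W'}).
\end{align*}

Taking $\psi$ to assert membership in $\dot\D$ shows that $Y'\in\D^{W'}$ for every $Y\in\D^W$. Taking $\psi$ to assert $Y^1=\{(0,A)\}$ shows that
\begin{equation}\label{eq:single}
\{(0,A)\}'=\{(0,A^{W'})\};
\end{equation}
note that $\{(0,A)\}\in\D^W$. Finally, both models compute sharps correctly, so we may take $\psi$ to assert that a given formula belongs to the sharp of $\dot\D$. Thus for every formula $\varphi$ and all increasing sequences of indiscernibles $\vec\iota$ for $L(\D^W)$ and $\vec\iota\,'$ for $L(\D^{W'})$ of the same finite length,
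\begin{equation}\label{eq:sharp}
L(\D^W)\vDash\varphi[\D^W,Y^1,\dots,Y^m,\vec\iota\,]\iff L(\D^{W'})\vDash\varphi[\D^{W'},(Y^1)',\dots,(Y^m)',\vec\iota\,'].
\end{equation}

\medskip
\noindent\emph{Clause 2.} Every member of the transitive closure of $\D^W$ is definable from a member of $\D^W$. So every member of $L(\D^W)$ is definable there from $\D^W$, finitely many members of $\D^W$, and finitely many indiscernibles. Let $\pi$ send it to the object with the same definition in $L(\D^{W'})$, where $\D^W$ is replaced by $\D^{W'}$, each $Y$ by $Y'$, and the $\alpha$th indiscernible by the $\alpha$th indiscernible.

By \eqref{eq:sharp}, $\pi$ is well defined and elementary. By \eqref{eq:single}, $\pi(A)=A^{W'}$ for all $A\in\Gamma^W$. Since $\A^W=\{Y_0:Y\in\D^W\}$, and likewise in $W'$, we also have $\pi(\A^W)=\A^{W'}$.

\medskip
\noindent\emph{Clause 1.} Let $B\in L(\D^W)$ be a set of reals. Finitely many members of $\D^W$ can be interleaved into one. So there are $Y\in\D^W$ and a formula $\varphi$ such that
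\[
y\in B\iff L(\D^W)\vDash\varphi[\D^W,Y,y,\vec\iota\,]
\]
for indiscernibles $\vec\iota$. Let $\sigma$ fix $\nu$ as $Y$ in $W$. Let $\psi(\nu,y)$ say that the sharp of $\dot\D$ contains $\varphi$ with the parameters $\nu$ and $y$. If $\tau\le\sigma$ is a $W$-stage containing $(\nu,y)$, then an exact chain through $\tau$ shows that $\tau\forces\psi(\nu,y)$ if and only if $y\in B$.

Let $R_0$ and $R_1$ be the trees of Lemma \ref{lem:trees} for $\psi$ and $\neg\psi$. By Lemma \ref{lem:extend}(b), their projections cover the reals in every admissible extension of $W$. In $W$ they project to $B$ and its complement, so their projections are disjoint in every extension. Hence $B$ is ${<}\lambda$-universally Baire in $W$. By the choice of $\lambda$, $B\in\Gamma^W$.

So $L(\D^W)$, $L(\A^W)$ and $L(\Gamma^W)$ have the same sets of reals. The last of these satisfies $\AD^+$ by (II). Whether $\AD^+$ holds in an inner model depends only on its sets of reals, so the other two satisfy it as well.

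Sealing for the uB-powerset in $V[g]$ now follows from (II) and the two clauses, by restricting $\pi$ to $L(\A^W)$.
\end{proof}

\begin{remark}
The embeddings can be chosen to commute. Suppose $W\subseteq W'\subseteq W''$ are admissible, and construct all three embeddings from the same $j$. A stage that fixes $\nu$ as $Y$ in $W$ fixes $\nu$ as $Y'$ in $W'$. So the two ways of extending $Y$ to $W''$ give the same set.
\end{remark}

\section{The model $\B^\infty$}\label{sec:B}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Work in a generic extension of $V[g]$, and write $\Gamma$, $\A$ and $\eta$ for $\Gamma^\infty$, $\A^\infty$ and $\eta^\infty$. In $L(\Gamma)$, every set is ordinal definable from a member of $\Gamma$, and $\Gamma$ maps onto $\Gamma\times\Gamma$ definably. It follows that $\eta$ is the least ordinal onto which $L(\Gamma)$ has no map from $\Gamma$.

No function from $\Gamma$ to $\eta$ in $L(\Gamma)$ is cofinal. For given a cofinal one, we could combine it with the least ordinal definable surjections onto its values to map $\Gamma$ onto $\eta$.

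Let $\langle\iota_n:n<\omega\rangle$ be the first $\omega$ indiscernibles for $L(\Gamma)$. Then $\eta<\iota_0$. So each $\alpha<\eta$ is definable in $L(\Gamma)$ from $\Gamma$, a member of $\Gamma$, and $\iota_0,\dots,\iota_{n-1}$ for some $n$. For fixed $n$, these ordinals form the range of a function on $\omega\times\Gamma$ that belongs to $L(\Gamma)$, because $L_{\iota_n}(\Gamma)\prec L(\Gamma)$. So they are bounded in $\eta$. Therefore $\cf(\eta)=\omega$.

It also follows that each $s\in\eta^\omega$ can be computed from $\Gamma^\#$, a sequence of formulas, and a countable sequence of members of $\Gamma$. The two sequences are coded by one member of $\Gamma$, since $\Gamma$ is closed under countable joins. Thus $\eta^\omega\subseteq L(\Gamma^\#)$.

The set $\Gamma^\#$ is coded by a subset of $\Gamma$. In the extension $W$ of Definition \ref{def:A}, $\Gamma$ is hereditarily countable, and its sharp is definable from it in $L(\Gamma^W)$. So this subset belongs to $\A$. Hence $\eta^\omega\subseteq L(\A)$ and $\B^\infty=L(\A)$. The rest of the corollary is now given by Theorem \ref{thm:main}.
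\end{proof}

\section{Questions}\label{sec:questions}

Assume the hypothesis of Theorem \ref{thm:main}, and work in $V[g]$. Let $\gamma^\infty$ be the supremum of the lengths of the prewellorderings of $\Gamma^\infty$ that are coded in $\A^\infty$. Our treatment of countable sequences from $\A^\infty$ used no information about the cofinality of this ordinal. The following question from the discussion in \cite{MS} is left open.

\begin{question}\label{q:cof}
Does $\gamma^\infty$ have cofinality $\omega$?
\end{question}

Lemma \ref{lem:persist} uses the embedding $j$ to describe the possible continuations of a stage. We do not know whether a large cardinal embedding can be replaced here by an abstract absoluteness principle.

\begin{question}
Assume there is a proper class of Woodin cardinals.
\begin{itemize}
\item Does Sealing imply Sealing for the uB-powerset?
\item Does Sealing for the uB-powerset follow if Partial Tower Sealing, in the sense of \cite{ST25}, holds at every Woodin cardinal?
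\end{itemize}
\end{question}

\end{document}
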